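# Optimal ballistic expansion of a dipolar condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dipolar coupling of a Bose condensate should be tuned during free expansion to make the final aspect ratio as large or as small as possible. We work in the Thomas-Fermi limit, with any cylindrically symmetric trap and any dipolar strength up to the stability threshold. We prove that every optimal protocol consists of a switch at release followed by at most one rectangular pulse. The pulse is absent whenever the switch alone gives an aspect ratio between two universal constants, about 0.11 and 7.7. For pancake and cigar traps we find the optimum in closed form, to all orders in the coupling. In the pancake limit the pulse multiplies the weak-coupling signal by 7/3. In the cigar limit it produces a finite signal where every constant coupling gives none.

## 1. Introduction

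A released Bose-Einstein condensate is driven apart by its own interactions, and its final shape records their anisotropy. Expansion has therefore served to detect dipolar forces in chromium, to measure their strength and to observe them in the strong-coupling regime [1–3]. A rotating magnetic field can change the size and sign of these forces [4], as demonstrated with dysprosium [5].

Giovanazzi, Görlitz and Pfau [6] asked how the dipolar signal in an expansion can be maximized (see also [7]). Their curves favoured a pancake trap, and they proposed to amplify the effect by reversing the coupling at release. Their equations were later shown to be exact in the Thomas-Fermi limit [8] and were extended to triaxial traps [9]. These works integrate the equations numerically for prescribed couplings. Optimal control has been applied to other tasks, such as the fastest decompression of a non-dipolar condensate [10] and the preparation of dipolar droplets and supersolids [11, 12]. To our knowledge, the best protocol for the expansion has not been determined.

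Here we solve this optimization problem over all time-dependent couplings after release. The solution shows when the scheme of [6] cannot be improved, what replaces it otherwise, and how much is gained in the limiting geometries. We take the equations of motion from [8] and use the adjoint method of Pontryagin [13].

## 2. Tunable dipole interaction

Let the magnetic field precess rapidly at an angle $\varphi$ to the symmetry axis. The time-averaged dipolar coupling, relative to the contact interaction, is [4]

$$\varepsilon=\varepsilon_{dd}\,\frac{3\cos^2\varphi-1}{2},\qquad \varepsilon_{dd}=\frac{\mu_0\mu_m^2m_{\rm at}}{12\pi\hbar^2a_s},\tag{1}$$

where $\mu_m$ is the magnetic moment, $m_{\rm at}$ the mass and $a_s$ the scattering length.

We allow any interval of couplings $[\varepsilon_-,\varepsilon_+]\subset[-\frac12,1]$ with $\varepsilon_-<\varepsilon_+$. The rotating field gives $\varepsilon_+=\varepsilon_{dd}$ at $\varphi=0$ and $\varepsilon_-=-\varepsilon_{dd}/2$ at $\varphi=90^\circ$.

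A *protocol* consists of a coupling $\varepsilon_0$, at which the trapped condensate is in equilibrium, and a measurable function $\varepsilon(t)$ for $t>0$. Both take values in this interval. A protocol with constant $\varepsilon(t)$ is called a *quench*.

## 3. Thomas-Fermi equations of motion

In the Thomas-Fermi limit the density remains an inverted parabola, even when $\varepsilon$ depends on time. Denote its radial and axial radii by $x$ and $z$, and put $\kappa=x/z$. In suitable units, Eqs. (16) and (17) of [8] read, after release,

$$\ddot x=F_x=\frac{P}{x^3z},\qquad \ddot z=F_z=\frac{Q}{x^2z^2},\qquad P=1+\varepsilon a(\kappa),\quad Q=1+\varepsilon b(\kappa),\tag{2}$$

with $\dot x(0)=\dot z(0)=0$. Here

$$a=\frac{\kappa^2e}{2}-1,\qquad b=2-e,\qquad e(\kappa)=\frac{3f(\kappa)}{1-\kappa^2}=9\int_0^1\frac{y^2(1-y^2)\,dy}{1+(\kappa^2-1)y^2},\tag{3}$$

and

$$f(\kappa)=\frac{1+2\kappa^2}{1-\kappa^2}-\frac{3\kappa^2\,{\rm artanh}\sqrt{1-\kappa^2}}{(1-\kappa^2)^{3/2}}.$$

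The forces are homogeneous, so the initial size, and with it the atom number, can be absorbed into the unit of time.

The integral in (3) shows that $a$ and $b$ both increase strictly from $-1$ to $2$. We call their zeros $\kappa_a$ and $\kappa_b$. Differentiating the closed form gives

$$\kappa(\kappa^2-1)e'+(3\kappa^2+2)e=6.\tag{4}$$

The function $\bar e=6/(\kappa^2+2\kappa+2)$ equals $e$ at $\kappa=1$. Inserted into the left side of (4), it gives $6+\kappa(\kappa-1)\bar e^2/3$. Hence $e<\bar e$ for $\kappa>1$ and $e>\bar e$ for $\kappa<1$. Together with the values $e(\sqrt3)=0.690\ldots$ and $e(\sqrt2/3)=1.973\ldots$, this yields

$$\tfrac25<\kappa_b<\tfrac{\sqrt2}{3},\qquad \tfrac85<\kappa_a<\sqrt3.\tag{5}$$

We also have $a<b$, which is equivalent to $(2+\kappa^2)e<6$. This follows from $e<\bar e$ for $\kappa>1$, and from (4) and $e'<0$ for $\kappa\le1$.

The forces derive from a potential: $(2F_x,F_z)=-\nabla U$ with $U=(1-\varepsilon f)/(x^2z)$. This potential is a convex combination of its values at $\varepsilon=1$ and $\varepsilon=-\frac12$. Those are the classical demagnetizing integrals $\frac32\int_0^\infty(x^2+h)^{-1}(z^2+h)^{-3/2}dh$ and $\frac32\int_0^\infty(x^2+h)^{-2}(z^2+h)^{-1/2}dh$. The substitution $z^2+h=(z+xy)^2$ turns them into

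$$3\int_0^\infty\frac{dy}{(z+xy)^2[(1+y^2)x+2yz]},\qquad 3\int_0^\infty\frac{dy}{x[(1+y^2)x+2yz]^2}.\tag{6}$$

Each integrand is a product of negative powers of linear forms with nonnegative coefficients. So $U$ decreases in both variables, and its Hessian is positive definite with positive entries. This has two consequences.

**(P1)** Both forces are positive and have negative derivatives with respect to both radii.

**(P2)** The slope $s=F_x/F_z$, a function of $\kappa$ and $\varepsilon$, satisfies $\partial_\kappa s<0$. Indeed, homogeneity gives $\partial_x(\partial_xU/\partial_zU)=-z\det({\rm Hess}\,U)/[4(\partial_zU)^2]$.

Since $a<b$, the slope $s$ also decreases with $\varepsilon$. In a trap of anisotropy $\lambda=\omega_z/\omega_r$, the initial shape $\kappa_0$ solves $\lambda^2=\kappa_0/s(\kappa_0,\varepsilon_0)$. It is therefore unique, increases with $\lambda$ and decreases with $\varepsilon_0$. The equation $s=\kappa$ also has a unique root $\kappa^*(\varepsilon)$, the shape that expands without changing. From (3), $\kappa^*(1)=\kappa_b$ and $\kappa^*(-\frac12)=\kappa_a$.

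By (P1), both radii grow at least linearly and the forces are $O(t^{-4})$, uniformly over protocols. The final aspect ratio $\kappa_\infty=\dot x(\infty)/\dot z(\infty)$ thus exists. Since (2) is affine in $\varepsilon$, it is weak-$*$ continuous in $\varepsilon(t)$. Its maximum and minimum over all protocols are therefore attained.

## 4. Response of the final shape

Write $R=(x,z)$ and $F=(F_x,F_z)$. Let the row vector $\eta=(\alpha,\beta)$ solve

$$\ddot\eta=\eta\,DF,\qquad \eta(\infty)=\big(1/\dot x(\infty),\,-1/\dot z(\infty)\big),\qquad\dot\eta(\infty)=0.$$

Because $DF=O(t^{-5})$, the solution is unique and $\dot\eta=O(t^{-4})$. Integrating the derivative of $\eta\cdot\delta\dot R-\dot\eta\cdot\delta R$ gives

$$\delta\ln\kappa_\infty=-\dot\eta(0)\cdot\delta R(0)+\int_0^\infty\sigma\,\delta\varepsilon\,dt,\qquad \sigma=\frac{\alpha a}{x^3z}+\frac{\beta b}{x^2z^2}.\tag{7}$$

A maximizing protocol thus has $\varepsilon=\varepsilon_+$ where $\sigma>0$ and $\varepsilon=\varepsilon_-$ where $\sigma<0$. A minimizing protocol does the opposite.

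Consider an optimal protocol or a quench, and define

$$J=\eta\cdot R,\qquad M=\eta\cdot\dot R,\qquad G=\eta\cdot F,\qquad L=x\dot z-z\dot x.$$

The Hamiltonian $G-\dot\eta\cdot\dot R$ is conserved [13] and vanishes at infinity. Euler's relation $DF\,R=-4F$ then shows that $\dot\eta\cdot R+\frac32M$ is conserved, and it too vanishes at infinity. Hence

$$\dot\eta\cdot\dot R=G,\quad \dot\eta\cdot R=-\tfrac32M,\quad \dot M=2G,\quad \dot J=-\tfrac12M,\quad G(0)=M(0)=M(\infty)=0.\tag{8}$$

The first two relations give

$$L\dot\alpha=-zG-\tfrac32\dot zM,\qquad L\dot\beta=xG+\tfrac32\dot xM.\tag{9}$$

We now introduce the ratios $k=x/z$, $v=\dot x/\dot z$ and $r=-\beta/\alpha$. Then

$$J=\alpha z(k-r),\quad M=\alpha\dot z(v-r),\quad G=\alpha F_z(s-r),\quad L=z\dot z(k-v).\tag{10}$$

Also $\dot k=-L/z^2$ and $\dot L=zF_z(k-s)$. Since $\dot x=\int s\,d\dot z$, the ratio $v$ is a weighted mean of the earlier values of $s$. All three ratios $k,v,r$ have the same limit as $t\to\infty$. Where $L>0$ we can use $k$ as the variable, and (9) gives

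$$\frac{dr}{dk}=\Lambda(k-r)(s-r)+\frac32\Big(\frac{r-v}{k-v}\Big)^2,\qquad \frac{dv}{dk}=-\Lambda(k-v)(s-v),\qquad\Lambda=\frac{z^3F_z}{L^2}.\tag{11}$$

Properties (P1), (P2) and Eqs. (8)–(11) are unchanged by the exchange $x\leftrightarrow z$, $F_x\leftrightarrow F_z$, $(\alpha,\beta)\to(-\beta,-\alpha)$, which inverts $k,v,r,s$. We call the original variables, with $k=\kappa$, the *oblate* description. We call the exchanged ones, with $k=1/\kappa$, the *prolate* description. The symbols $\kappa,a,b,P,Q,\sigma$ always keep their original meaning.

**Lemma 1.** *If $\varepsilon$ is constant for $t\ge t_1>0$, then $\alpha>0>\beta$ and $w:=\dot\alpha\dot x-\alpha F_x<0$ for $t\ge t_1$.*

*Proof.* We have $\dot w=\beta\dot x\,\partial_xF_z-\alpha\dot z\,\partial_zF_x$. By (P1) this is positive while $\alpha>0>\beta$. Since $w(\infty)=0$, we get $w<0$ on the final interval where these signs hold. By (8), the derivatives of $\alpha/\dot x$ and $\beta/\dot z$ are $w/\dot x^2$ and $-w/\dot z^2$. Both quotients thus move away from zero as $t$ decreases, so the interval reaches $t_1$. ∎

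**Lemma 2.** *Let $\varepsilon$ be constant on $[0,t_0]$, with $\alpha>0$ and $L>0$ on $(0,t_0)$. Then $v<s$ on $(0,t_0]$. If also $M(t_0)<0$, then:*

- *$M<0$ on $(0,t_0]$;*
- *$G$ is negative at first and changes sign at most once on this interval;*
- *$\partial\kappa_\infty/\partial\kappa_0<0$.*

*Proof.* As $k$ decreases, $s$ increases, so $v<s$. At a zero of $M$ we have $r=v<s$, hence $\dot M=2G>0$. Thus $M$ can cross zero only upwards, which proves the first claim.

At a zero of $G$, (11) shows that $r$ decreases in time while $s$ increases. So $G$ also crosses zero only upwards. Since $M=2\int_0^tG\,dt<0$, it starts negative.

By (9), $\dot\alpha>0$ for small $t>0$. Suppose that $\dot\alpha(0)=0$. Then (8) gives $\dot\eta(0)=0$, so $\eta(0)\ne0$. From $G(0)=0$ we get $\alpha(0)>0$ and $r(0)=s$. But then $\ddot\alpha(0)=\alpha F_z\,\partial_xs<0$, a contradiction. Hence $\dot\alpha(0)>0$, and (7) gives the last claim. ∎

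## 5. Expansion at constant coupling

Let $\Phi(\kappa_0,\varepsilon)$ be the final aspect ratio when the coupling after release is constant.

**Theorem 1.** *For $-\frac12\le\varepsilon\le1$, the function $\Phi$ decreases strictly in both arguments. Unless $\kappa_0=\kappa^*$, the aspect ratio $\kappa(t)$ is strictly monotonic and passes through $\kappa^*$ exactly once.*

*Proof.* Let $\kappa_0\ne\kappa^*$, and choose the description in which $k>s$ initially. Then $L>0$ for small $t$, and $\alpha>0$ for all $t>0$ by Lemma 1.

Suppose that $L$ first vanishes at $t_0$. There $v=k<s$, and (9) gives $zF_z(s-r)+\frac32\dot z^2(v-r)=0$. So $r>v$, which means $M(t_0)<0$ and $J(t_0)<0$. But $J(0)=\alpha z(k-s)\ge0$, and $J$ increases on $(0,t_0)$ by Lemma 2 and (8). This contradiction shows that $L>0$ always.

If $M$ ever reached zero at a positive time, it would remain positive afterwards. Then $r<v<s$ and $\dot M>0$, contradicting $M(\infty)=0$. So $M<0$, and Lemma 2 gives $\partial\Phi/\partial\kappa_0<0$. Since $\Phi(\kappa^*,\varepsilon)=\kappa^*$, the values $\kappa_0$ and $\Phi$ lie on opposite sides of $\kappa^*$.

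In the original variables, (7) gives

$$\frac{\partial\ln\Phi}{\partial\varepsilon}=\int_0^\infty\alpha F_x\Big(\frac aP-\frac bQ\Big)dt+\int_0^\infty G\,\frac bQ\,dt.$$

The first integral is negative because $a<b$. In the second, $\int G\,dt=0$, and $G$ changes sign exactly once. Whichever description was used, the original $G$ is negative on the part of the trajectory with the larger values of $\kappa$. As $b/Q$ increases with $\kappa$, the second integral is negative too. For $\kappa_0=\kappa^*$ it vanishes. ∎

In every trap, therefore, the quench $\varepsilon_+\to\varepsilon_-$ proposed in [6] gives the largest $\kappa_\infty$ of all quenches. The reverse quench gives the smallest. Both outcomes are strictly monotonic in $\varepsilon_{dd}$, so either one determines the dipolar strength uniquely.

## 6. Optimal tuning of the coupling

Define the constants

$$r_-=\max_{\kappa>\kappa_a}\frac{a}{\kappa b},\qquad r_+=\min_{\kappa<\kappa_b}\frac{a}{\kappa b}.\tag{12}$$

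The Appendix proves $r_-<\frac18$ and $r_+>6$. Evaluating the closed form gives $r_-\approx0.11$ and $r_+\approx7.7$.

**Theorem 2.** *For any $\lambda>0$, every protocol that maximizes $\kappa_\infty$ has $\varepsilon_0=\varepsilon_+$. After release it has, almost everywhere, $\varepsilon=\varepsilon_-$, except on at most one interval $(t_0,t_1)$, with $0<t_0<t_1<\infty$, where $\varepsilon=\varepsilon_+$.*

*If the quench $\varepsilon_+\to\varepsilon_-$ gives $r_-<\kappa_\infty<r_+$, this pulse is absent and the quench is the unique optimum.*

*The same statements hold for the minimum, with $\varepsilon_+$ and $\varepsilon_-$ interchanged.*

The proof treats the ranges $\kappa>\kappa_a$ and $\kappa<\kappa_b$ together. In each we use the corresponding description and the following notation.

| | $k$ | $k_*$ | $m$ | $\rho$ | $k_\dagger$ | $\nu$ |
|---|---|---|---|---|---|---|
| oblate | $\kappa$ | $\kappa_a$ | $a/b$ | $1/8$ | $8/3$ | $1$ |
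| prolate | $1/\kappa$ | $1/\kappa_b$ | $b/a$ | $1/6$ | $4$ | $2$ |

By (5), $\frac32k_*<k_\dagger$. Put $r_s=m/k$ and $S=k^2\,dr_s/dk$. The Appendix establishes four facts for $k>k_*$ and all $\varepsilon\in[-\frac12,1]$.

**(F1)** $\rho k_\dagger/k\le s<k_*$. Moreover, $s<k_\dagger$ for all $k\ge1$.

**(F2)** $0<m<1$ and $r_s<\rho$. The combination $F_x-r_sF_z=(1-m)/(x^{4-\nu}z^\nu)$ is positive and independent of $\varepsilon$. If $\alpha>0$, then $\sigma$ has the sign of $r_s-r$.

**(F3)** $F_z\le\hat F:=3/(\nu x^{3-\nu}z^{1+\nu})$. If the trajectory had $k\le1$ at some earlier time, then $\dot x\dot z\ge\rho z\hat F$.

**(F4)** Wherever $S>0$,

$$m\le\frac{k^2}{15},\qquad \frac{d\ln S}{d\ln k}<-\frac17,\qquad \frac{d\ln[k^\nu(1-m)(1-m/k^2)]}{d\ln k}\ge-\frac17.$$

*Proof of Theorem 2.* For large $t$, $\sigma$ has the sign of $a-\kappa^2b$ evaluated at $\kappa_\infty$. This is negative: we have $a\le0\le b$ on $[\kappa_b,\kappa_a]$, never with both zero, and $a<b<\kappa^2b$ elsewhere.

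If $\sigma$ has no zero for $t>0$, the protocol is a quench and Theorem 1 fixes $\varepsilon_0$. Otherwise let $t_1$ be the last zero. By Lemma 1, $\alpha>0>\beta$ at $t_1$, so $a$ and $b$ have the same sign there. In one of the two descriptions we then have $k_1:=k(t_1)>k_*$ and $r(t_1)=r_s<\rho$. In particular $G>0$ and $J>0$ at $t_1$.

*Step 1: $L(t_1)>0$.* Equations (9) and (10) give

$$wL=-\alpha\dot x\Big[zF_z\Big(\frac{ks}{v}-r\Big)+\frac32\dot z^2(v-r)\Big].\tag{13}$$

Suppose that $L(t_1)\le0$, that is, $v\ge k$. Since $w<0$, the bracket is then not positive.

If $v\le k_\dagger$, both of its terms are positive by (F1). If $v>k_\dagger$, then $s$ exceeded $k_\dagger$ earlier, so the trajectory has visited $k<1$. By (F3) the second term is at least $\frac32\rho zF_z(1-r/v)$, which exceeds $rzF_z$. Either case is a contradiction.

*Step 2: the motion after $t_1$.* While $L$, $J$ and $G$ are positive, $r$ decreases in time by (11) and $s$ increases. So $G$ stays positive. The quantity $L$ cannot reach zero, because there $M=J\dot z/z\ge0$ and $G>0$, contradicting (9). The quantity $J$ cannot reach zero while $L>0$, because there $r=k>v$ and so $\dot J>0$.

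All three therefore stay positive for $t\ge t_1$. It follows that $k(\infty)=r(\infty)<r_s(k_1)$, that is,

$$\kappa_\infty<r_-\quad\text{or}\quad\kappa_\infty>r_+.\tag{14}$$

Also $M(t_1)=-2\int_{t_1}^\infty G\,dt<0$, so $v(t_1)<r_s(k_1)<\rho$.

*Step 3: $L>0$ on $(0,t_1]$.* Otherwise let $t_2>0$ be the last zero of $L$ before $t_1$. There $v=k=k_2>k_1$. On $[t_2,t_1]$ we have $s\ge\rho k_\dagger/k_2$. The ratio $v(t_1)$ is a mean of $k_2$ and these values of $s$, and it is smaller than $\rho$. Hence $k_2>k_\dagger$.

As in Step 1, the trajectory has then visited $k<1$, so (F3) applies at $t_2$. Between $t_2$ and $t_1$, $\dot z^2$ grows by at most $2(z\hat F)|_{t_2}\le2(\dot x\dot z)|_{t_2}/\rho$. Since $\dot x$ increases,

$$v(t_1)^{-2}\le k_2^{-2}+2/(\rho k_2)<\rho^{-2},$$

contradicting Step 2.

We can now follow the trajectory backwards, with $k$ increasing from $k_1$ to its initial value $k_0$. On this range $v<k_*$, by (F1).

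*Step 4: $\alpha>0$ on $(0,t_1]$.* By (9), $\eta$ cannot vanish where $L>0$, so it is enough to bound $r$. Equation (11) shows that $r$ stays positive.

For $k\le k_\dagger$ we have $s\ge\rho$. Thus $v$ decreases with $k$ and stays below both $s$ and $r$. While $r<k$, adding the two equations (11) gives

$$\frac{d(r+v)}{dk}\le\frac{3(r+v)^2}{2k^2}.$$

Hence $1/(r+v)\ge1/(2\rho)-3/(2k_*)>2$, and $r<\frac12$.

For $k\ge k_\dagger$, consider the line $r=\frac23k$. On it $r>k_*$, so $r$ exceeds both $s$ and $v$. Then (11) gives $dr/dk<\frac32(\frac23)^2=\frac23$, and the line is never reached.

*Step 5: there is at most one pulse.* By (11) and (F2),

$$\frac{d(r-r_s)}{dk}=c\,(r-r_s)+\frac{\Theta}{k^2},$$

where $c$ is locally bounded and

$$\Theta=\frac{k^\nu(1-m)(1-m/k^2)}{xL^2}+\frac32\Big(\frac{r_s-v}{1-v/k}\Big)^2-S.\tag{15}$$

Clearly $\Theta>0$ where $S\le0$. By (F4), the set where $S>0$ is an interval starting at $k_*$. On its part with $k\ge k_1$, $r_s$ increases and $v<r_s<s$ decreases with $k$. We claim that $\Theta/S$ increases strictly there.

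Both $x$ and $L$ increase in time, the latter because $s<k$. So $1/(xL^2)$ increases with $k$. By (F4), the first term of (15) divided by $S$ increases strictly.

The second term increases when $r_s$ increases or $v$ decreases. Its remaining dependence on $k$ has logarithmic derivative

$$-\frac{2v}{k-v}\ge-\frac{2m}{k^2-m}\ge-\frac17.$$

Divided by $S$, it therefore increases too, which proves the claim.

Thus $\Theta$ changes sign at most once, from negative to positive. Now $r-r_s$ vanishes at $k_1$, and it is a positive multiple of an integral of $\Theta$ with a positive weight. It is therefore either positive throughout, or negative on one interval starting at $k_1$ and positive beyond it. In the first case the protocol is a quench. In the second, $\sigma>0$ on exactly one interval $(t_0,t_1)$.

*Step 6: the start of the protocol.* During the pulse $r<r_s<s$, so $M$ increases and $M(t_0)<M(t_1)<0$. Since $M(0)=0$, we have $t_0>0$. Lemma 2 now gives $\partial\kappa_\infty/\partial\kappa_0<0$. Hence $\varepsilon_0=\varepsilon_+$ for the maximum and $\varepsilon_0=\varepsilon_-$ for the minimum.

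*Step 7: the window.* Steps 1–5 apply at fixed $\kappa_0$ to any interval of couplings. Fix $\kappa_0$ at its optimal value. Widen the interval allowed after release continuously, from the single value used by the quench to $[\varepsilon_-,\varepsilon_+]$.

The optimal $\kappa_\infty$ varies continuously. At every stage it either equals the quench value or satisfies (14). If the quench value lies in $(r_-,r_+)$, the optimum can never leave it, and (14) excludes a pulse. ∎

Without dipolar forces, $\Phi$ lies between $1$ and $1/\lambda$. For sufficiently weak dipoles, the scheme of [6] is thus exactly optimal at least for $\frac16\le\lambda\le8$. Outside the window, Theorem 2 reduces the optimization to the choice of two times.

## 7. Pancake and cigar traps

In the limiting geometries the pulse is needed, and the optimum can be found explicitly.

**Theorem 3.** *Let $-\frac12<\varepsilon_-<\varepsilon_+<1$.*

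*(i) As $\lambda\to\infty$, a quench to the coupling $\varepsilon$ gives $(\lambda/\ln\lambda)\,\kappa_\infty\to(2+\varepsilon)/(2+4\varepsilon)$. The optimal protocols give*

$$\frac{\lambda\,\kappa_\infty^{\max}}{\ln\lambda}\to\frac{2+2\varepsilon_+-\varepsilon_-}{2+4\varepsilon_-},\qquad \frac{\lambda\,\kappa_\infty^{\min}}{\ln\lambda}\to\frac{2+2\varepsilon_--\varepsilon_+}{2+4\varepsilon_+}.\tag{16}$$

*(ii) As $\lambda\to0$, every quench gives $\lambda\kappa_\infty\to2/\pi$, the non-dipolar value of [14]. The optimal protocols give*

$$\lambda\kappa_\infty\to\cot\theta\,\sqrt{\sin^2\theta+\mu\cos^2\theta},\qquad \tan\theta=\theta+\sqrt\mu\,\arctan(\sqrt\mu\cot\theta).\tag{17}$$

*Here $\theta$ is the unique root in $(0,\pi/2)$. For the maximum $\mu=(1-\varepsilon_+)/(1-\varepsilon_-)$, and for the minimum $\mu$ is the reciprocal.*

*Proof.* We use the original variables. The functions $P$ and $Q$ lie between a positive constant and $3$. Both tend to $1+2\varepsilon$ as $\kappa\to\infty$ and to $1-\varepsilon$ as $\kappa\to0$. So $\kappa_0/\lambda\to1$ in both limits. All estimates below are uniform over protocols.

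(i) Take $x(0)=1$ and $z(0)=\delta=1/\kappa_0$, and put $\ell=\ln(1/\delta)$. With $z$ as the variable,

$$\frac{d\dot z^2}{dz}=\frac{2Q}{x^2z^2},\qquad \frac{d\dot x}{dz}=\frac{P}{x^3z\dot z}.$$

While $x\le2$, we have $\dot z^2\ge c(1/\delta-1/z)$. Integration gives

$$\dot x\le C\sqrt\delta\,[1+\ln(z/\delta)],\qquad x-1\le C\delta z\,[1+\ln(z/\delta)].$$

Hence $x=1+O(1/\ell)$ up to $z_1=1/(\delta\ell^2)$.

Beyond $z=\delta\ell$, $\dot z^2$ grows by at most $6/(\delta\ell)$. So for $z\ge\delta\ell$,

$$\dot z^2=(2/\delta)\,[1+2\bar\varepsilon_1+o(1)],$$

where $\bar\varepsilon_1$ is the mean of $\varepsilon$ on $(\delta,\delta\ell)$ with weight $dz/z^2$.

The radial velocity is acquired mainly on two ranges. On $(\delta\ell,1/\ell)$ the cloud is flat and $P=1+2\varepsilon+o(1)$. On $(\ell,z_1)$ it is elongated and $P=1-\varepsilon+o(1)$. Each range has logarithmic length $\ell\,[1+o(1)]$.

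The ranges $(\delta,\delta\ell)$ and $(1/\ell,\ell)$ add only $O(\sqrt\delta\ln\ell)$ to $\dot x$. The same is true of $z>z_1$, because there $x\ge1+c\delta\ell(z-z_1)$. Let $\bar\varepsilon_2$ and $\bar\varepsilon_3$ be the means of $\varepsilon$ on the two main ranges, with weight $dz/z$. We obtain

$$\kappa_\infty=\frac{\ln\lambda}{\lambda}\left[\frac{2+2\bar\varepsilon_2-\bar\varepsilon_3}{2+4\bar\varepsilon_1}+o(1)\right].\tag{18}$$

The three means can be chosen independently in $[\varepsilon_-,\varepsilon_+]$, which proves (i).

(ii) Take $x(0)=1$, and put $Z=\kappa_0z$ and $\tau=\sqrt{\kappa_0}\,t$. With primes for $d/d\tau$,

$$x''=\frac{P}{x^3Z},\qquad Z''=\frac{\kappa_0^2Q}{x^2Z^2},\qquad \kappa_0\kappa_\infty=\frac{x'(\infty)}{\int_0^\infty Q\,x^{-2}Z^{-2}\,d\tau}.$$

On bounded intervals $Z\to1$, and $P$ and $Q$ approach $g=1-\varepsilon$. Since $x\ge c\tau$, times $\tau>T$ contribute only $O(1/T)$ to the numerator and denominator. So we may use $x''=g/x^3$. Writing $u=x'$, we get, up to $o(1)$,

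$$\frac1{\lambda\kappa_\infty}=\frac1{u_\infty}\int x\,du=1+\int_1^\infty\Big(1-\frac{u(x)}{u_\infty}\Big)dx,\qquad u(x)^2=\int_1^x\frac{2g}{y^3}\,dy.$$

At fixed $u_\infty$, the function $u(x)$ is pointwise largest if the largest $g$ is applied first and the smallest afterwards. It is pointwise smallest for the opposite order. One switch therefore suffices in this limit.

Let it occur at $x=1/\cos\theta$, and let $\mu$ be the ratio of the second value of $g$ to the first. The integrals are elementary and give

$$\lambda\kappa_\infty\to\frac{\sqrt{\sin^2\theta+\mu\cos^2\theta}}{D(\theta)},\qquad D=\theta+\sqrt\mu\arctan(\sqrt\mu\cot\theta).$$

This equals $2/\pi$ at $\theta=0$ and $\theta=\pi/2$. Its derivative has the sign of $(1-\mu)(D-\tan\theta)$. Since $D(0)>0$ and $dD/d\theta<1$, there is exactly one stationary point, and it gives (17). ∎

To compare protocols, we define the contrast as the difference between the largest and smallest $\kappa_\infty$, divided by the non-dipolar value. For the rotating field in the pancake limit, Theorem 3 gives

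$$\Delta_{\rm quench}=\frac{4-\varepsilon_{dd}}{4-4\varepsilon_{dd}}-\frac{2+\varepsilon_{dd}}{2+4\varepsilon_{dd}},\qquad \Delta_{\rm opt}=\frac{4+5\varepsilon_{dd}}{4-4\varepsilon_{dd}}-\frac{1-\varepsilon_{dd}}{1+2\varepsilon_{dd}}.$$

For weak dipoles these are $\frac94\varepsilon_{dd}$ and $\frac{21}4\varepsilon_{dd}$. For $\varepsilon_{dd}=0.29$, the value used in [6], they are $0.58$ and $1.47$. In the cigar limit $\Delta_{\rm quench}=0$, while (17) gives $\Delta_{\rm opt}\simeq(3/\pi)\arctan(2/\pi)\,\varepsilon_{dd}\approx0.54\,\varepsilon_{dd}$ to first order.

Equation (18) also explains the pulse. A pancake acquires its axial velocity almost at once, but its radial velocity builds up over many decades of time. The dipoles push it outwards while it is flat and pull it inwards once it is elongated. The best coupling therefore changes twice.

## 8. Conclusions

For every cylindrically symmetric trap, the optimal tuning of an expanding dipolar condensate is a quench followed by at most one pulse. The quench alone is optimal over a wide range of final shapes. In very anisotropic traps the pulse improves on it by the amounts in (16) and (17).

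These statements concern the Thomas-Fermi equations (2), with instantaneous switching and an equilibrium initial state. They do not include quantum pressure, quantum fluctuations, or the instabilities that a finite rotation frequency can cause [15]. The pancake limit is approached only logarithmically. For intermediate traps outside the window, we have not found the two switching times in closed form.

## Appendix. Proof of (F1)–(F4)

All formulas here are written in the original variables, with $K=\kappa^2$.

**(F1).** The slope $s$ decreases in both $\kappa$ and $\varepsilon$. The upper bounds therefore follow from

$$s(\kappa_a,-\tfrac12)=\kappa_a,\qquad s(\kappa_b,1)=\kappa_b,\qquad s(1,-\tfrac12)=2,\qquad s(1,1)=\tfrac13.$$

For $\kappa>\kappa_a$ we have $P/Q\ge(1+a)/(1+b)\ge\frac13$. For $\kappa<\kappa_b$ we have $Q/P\ge(2-b)/(2-a)\ge\frac23$. These give the lower bounds.

**(F2).** Everything except $r_s<\rho$ follows directly from $a<b$, (2) and (7).

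On the oblate side, $e<\bar e$ gives

$$m<\bar m=\frac{\kappa^2-\kappa-1}{d},\qquad d=\kappa^2+2\kappa-1.$$

The inequality $8\bar m<\kappa$ is equivalent to $\kappa^3-6\kappa^2+7\kappa+8>0$. This holds for all $\kappa>0$, the minimum being about $1.7$.

Next, (4) implies the Riccati equations

$$(K-1)^2S=K^2-2K-(2K^2-K+3)m-(6K-2)m^2\quad\text{(oblate)},\tag{A1}$$

$$(1-K)^2S=2-6K-(2K^2-K+3)m-K(2-K)m^2\quad\text{(prolate)}.\tag{A2}$$

On the prolate side, $S\ge0$ gives $m\le\frac{16}{23}(1-3K)$. The maximum of $r_s=m\kappa$ occurs where $S=0$. It is therefore at most $\frac{16}{23}\cdot\frac29<\frac16$.

**(F3).** The upper bound follows from $Q\le3$, and from $P\le\frac32$ for $\kappa<\kappa_b$.

On the oblate side, use $\dot x\dot z\ge\int F_z\,dx$ along the path. A path that has visited $\kappa\le1$ covers all radial radii between $z$ and $\kappa_az$, where $z$ is the present axial radius. By (P1), replacing the earlier axial radii by $z$ only lowers $F_z$. For $1\le\kappa\le\kappa_a$ we have $Q\ge e/2\ge\kappa_a^{-2}$. Hence

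$$\dot x\dot z\ge\frac{1-1/\kappa_a}{\kappa_a^2z^3}\ge\frac18\cdot\frac3{x^2z}.$$

On the prolate side, use $\dot x\dot z\ge\int F_x\,dz$ in the same way. For $\kappa_b\le\kappa\le1$ we have $P\ge1+a\ge\kappa_b^2$. Since $2<k_*<\frac52$,

$$\dot x\dot z\ge\frac{\ln k_*}{k_*^2x^3}\ge\frac16\cdot\frac{3}{2x^2z}.$$

**(F4).** Assume $S>0$, and put $p=dm/d\ln k=S+m$.

*First inequality.* On the oblate side, (A1) gives $m/K<(K-2)/(2K^2-K+3)\le\frac1{15}$. On the prolate side, $mK\le\frac{16}{23}K(1-3K)\le\frac4{69}<\frac1{15}$.

*Third inequality.* Its left side equals

$$\nu-\frac{p}{1-m}-\frac{S-m}{k^2-m}.$$

Let $S_0$ be the value of $S$ given by (A1) or (A2) at $m=0$. These equations give $p\le S_0(1-m)$ and $S\le S_0<k^2$. The two subtracted terms therefore total at most $S_0(1+k^{-2})$. On the oblate side this is $1+(K-3)/(K-1)^2\le\frac98$. On the prolate side it is $(2-4K-6K^2)/(1-K)^2\le2$.

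*Second inequality, oblate side.* Differentiating (A1), and using (A1) again, gives $(K-1)^2(dS/d\ln k+S/7)=4K-\Gamma$, where

$$\Gamma=(2K^2+K-9)m+4m^2+S\Big[\frac{13K^2+23K-8}{7}+(12K-4)m\Big].$$

Dropping positive terms,

$$7\Gamma\ge(13K^2+23K-8)\,p-(16K+55)\,m.$$

By (A1), $p$ decreases with $m$, and at $m=\bar m$ it equals $3\kappa(\kappa^2-\kappa+2)/d^2$. Therefore

$$7d^2(\Gamma-4K)\ge39\kappa^7-83\kappa^6+19\kappa^5-116\kappa^4+187\kappa^3+200\kappa^2+7\kappa-55.$$

All Taylor coefficients of this polynomial at $\kappa=\frac32$ are positive. In increasing order they are at least $314$, $112$, $33$, $1226$, $1832$, $1114$, $326$ and $39$. Hence $\Gamma>4K$.

*Second inequality, prolate side.* In the same way, (A2) gives $(1-K)^2(dS/d\ln k+S/7)=4-\Gamma$, now with

$$\Gamma=6-18K+Km\,[2-8K-(2-3K)m]+S\Big[\frac{13+37K-22K^2}{7}+2K(2-K)m\Big].$$

The first bracket is positive whenever $m<1-4K$. For $K\le\frac19$ this condition follows from $m\le\frac{16}{23}(1-3K)$. Then $\Gamma>6-18K\ge4$.

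For $\frac19<K\le\kappa_b^2<\frac29$, we first show that $m<\hat m=\frac72(\frac29-K)$. This is true at $\kappa_b$, where $m=0$. At a first point of equality, as $k$ increases, (A2) would give

$$p\le\frac{4/9+K}{(1-K)^2}<7K=\frac{d\hat m}{d\ln k},$$

which is impossible. The strict inequality holds because $7K(1-K)^2-K-\frac49$ is concave on $[\frac19,\frac29]$ and positive at both ends.

It follows that $m<1-4K$ and $2K+2m\le1$. Then (A2) gives

$$(1-K)^2S\ge2-6K-3\hat m=\tfrac92K-\tfrac13.$$

On this range $13+37K-22K^2>21(1-K)^2$. Consequently

$$\Gamma>6-18K+3\big(\tfrac92K-\tfrac13\big)=5-\tfrac92K>4.\qquad∎$$
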